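\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Every homotopy type occurs in dimension zero]{Every Homotopy Type Occurs in Dimension Zero:\\ Realization and the First Omega Alephs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 MSC}: 03E05, 55N05, 55P55, 54B40, 06E15.\newline
{\it Key words and phrases.} ordinal, locally profinite set, \v{C}ech cohomology, nonabelian cohomology, shape, Kan--Thurston theorem, polyhedral product.}

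\begin{abstract}
The ordinals are totally disconnected, and yet they carry \v{C}ech cohomology in every degree. We determine how much of homotopy theory can occur in spaces of this kind. On an ordinal, all cup products of positive-degree classes vanish. On locally compact, totally disconnected Hausdorff spaces there is no restriction at all. For every CW complex we construct, in $\mathsf{ZFC}$, such a space having the same nonabelian cohomology with coefficients in every connected homotopy type. In particular it has the same cohomology groups, products and operations in positive degrees, and the same torsors.

The cardinals in the construction are optimal. The least weight at which one can embed the $n^{\mathrm{th}}$ cohomology of a finite complex is $\aleph_n$. The least weight at which one can realize it exactly is $\aleph_{n+1}$. The least weight at which one can realize all positive degrees at once, even for a circle, is $\aleph_\omega$.
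\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A compact, totally disconnected Hausdorff space has no cohomology in positive degrees. Once a single point is deleted this is no longer so, and what appears is infinitary combinatorics. Bergfalk and Lambie-Hanson \cite{BL} showed that the \v{C}ech cohomology of an ordinal classifies its nontrivial coherent families of functions: those of Todorcevic in degree one, and higher-dimensional analogues above. By theorems going back to Goblot \cite{Goblot} and Mitchell \cite{Mitchell}, degree $n$ is first occupied at $\omega_n$. The authors of \cite{BL} remark on how well tools made for polyhedra fit these spaces, and they compare the resulting picture to that of the $n$-spheres.

We ask how literally this comparison can be taken. Call a space \emph{locally profinite} if it is locally compact, Hausdorff and totally disconnected; ordinals are examples. The earlier results on this class that we know of are vanishing and nonvanishing theorems. Pierce \cite{Pierce} and Wiegand \cite{Wiegand} studied its homological dimensions. Aoki \cite{Aoki} found a locally profinite set with a class of degree one none of whose powers vanishes, and Schachner \cite{Schachner} has developed further methods for exhibiting nonzero classes. To our knowledge it was not known whether a locally profinite set can have exactly the positive-degree cohomology of a circle.

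In fact it can have that of anything. For a homotopy type $W$, write $[X,W]$ for the set of components of the space of sections of the constant sheaf $W$ on $X$. Thus $[X,K(A,p)]=\HH^p(X;A)$, and $[X,K(G,1)]$ is the set of isomorphism classes of $G$-torsors. An open cover of $X$ with nerve $N$ induces maps $[\,|N|,W]\to[X,W]$, natural in $W$.

\begin{thmA}
Let $\Gamma$ be a nonempty simplicial complex and let $1\le m\le\omega$. There is a locally profinite set $X$ of weight at most $\max(\mathrm{card}\,\Gamma,\aleph_m)$, with an open cover whose nerve is a subdivision of $\Gamma$, such that for connected $W$ the induced map
\[
[\,|\Gamma|,W]\longrightarrow[X,W]
\]
has the following properties.
\begin{enumerate}
\item If $m=\omega$, it is always bijective.
\item If $m<\omega$, it is bijective whenever $\pi_iW=0$ for all $i\ge m$, and injective whenever $\pi_iW=0$ for all $i>m$.
\end{enumerate}
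\end{thmA}

Since $X$ is totally disconnected, the restriction to connected $W$ is unavoidable. Apart from it, (1) says that $X$ has the shape of $|\Gamma|$, in the sheaf-theoretic sense of \cite[\S7.1.6]{HTT}. The theorem is a counterpart to that of Kan and Thurston \cite{KT}, with Boolean algebras in the role of discrete groups. Its cardinals cannot be lowered.

\begin{thmB}
Let $n\geq1$. The least weight of a locally profinite set $X$
\begin{enumerate}
\item with $\HH^n(X;\ZZ)\neq0$ is $\aleph_n$;
\item with $\HH^n(X;A)\cong A$, naturally in the abelian group $A$, is $\aleph_{n+1}$;
\item with $\HH^p(X;A)\cong\HH^p(S^n;A)$ for all $p>0$, naturally in $A$, is $\aleph_\omega$.
\end{enumerate}
\end{thmB}

The lower bound in (1) is Goblot's. Both theorems are proved in $\mathsf{ZFC}$. They concern a wider class of spaces than the ordinals, and necessarily so (Proposition \ref{cup}). They do not settle the questions about individual ordinals with which \cite{BL} ends.

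The paper is arranged as follows.
\begin{itemize}
\item Section \ref{basic} collects the facts we need about cohomology on locally profinite sets.
\item Section \ref{ordinals} shows that ordinals have no cup products.
\item Section \ref{cubes} shows that deleting a point from the Cantor cube of weight $\aleph_m$ cannot be detected below degree $m$.
\item Section \ref{constraints} proves the lower bounds on weight.
\item Sections \ref{spaces} and \ref{proof} glue punctured cubes along a simplicial complex and prove Theorem A.
\item Section \ref{consequences} deduces Theorem B and some examples.
\end{itemize}

\subsection{Notations, conventions, and references}
A \emph{profinite set} is a compact locally profinite set. We reserve the letter $W$ for homotopy types, modeled by Kan complexes. Limits, fibers and pullbacks of homotopy types are homotopy limits, and \emph{connected} includes nonempty. We say that $W$ is \emph{$n$-truncated} if $\pi_iW=0$ for all $i>n$ and all base points, and write $\tau_nW$ for the $n^{\mathrm{th}}$ Postnikov section. A \emph{monomorphism} of homotopy types is, up to equivalence, the inclusion of a union of components. Equivalently, it is a map inducing equivalences on all path spaces. Monomorphisms are stable under composition and limits.

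For a set or group $A$, we write $C(X,A)$ for the locally constant functions $X\to A$. The tuple $\vec\alpha$ with its $i^{\mathrm{th}}$ entry deleted is $\vec\alpha^{\,i}$. Our references for sheaves of homotopy types are \cite{HTT} and \cite{SAG}; we use only the facts listed in Section \ref{basic}.

\section{Ordinals and Cubes}

\subsection{Cohomology of locally profinite sets}\label{basic}

Let $X$ be locally profinite. Profinite sets are acyclic, so $\HH^p(X;A)$ is computed by the \v{C}ech complex of any cover of $X$ by compact open sets. For an ordinal these are the groups studied in \cite{BL}.

For profinite $O$, let $C(O,W)$ be the simplicial set of locally constant maps from $O$ to $W$. It is the filtered colimit of the finite powers $W^{\mathcal P}$, as $\mathcal P$ ranges over the finite clopen partitions of $O$. Put
\[
\Map(X,W)=\lim_{O\subseteq X\text{ compact open}}C(O,W),\qquad [X,W]=\pi_0\Map(X,W).
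\]
Every open cover of a profinite set is refined by a finite partition, and $C(-,W)$ takes finite disjoint unions to products. So $\Map(X,W)$ is the space of sections of the constant sheaf $W$ (see \cite[Proposition 1.1.4.4]{SAG} for sheaves on a basis of compact open sets). We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $\{U_v\}$ is an open cover of $X$ with nerve $N$, and $U_\sigma=\bigcap_{v\in\sigma}U_v$, then
\[
\Map(X,W)\simeq\lim_{\sigma\in N}\Map(U_\sigma,W).
\]
As $\Map(|N|,W)\simeq\lim_{\sigma\in N}W$, constant sections define a map from $\Map(|N|,W)$ to $\Map(X,W)$. This is the map in Theorem A.
\item[(F2)] We have $\pi_i\Map(X,K(A,p))=\HH^{p-i}(X;A)$, and $\Map(X,K(G,1))$ is the groupoid of $G$-torsors on $X$.
\item[(F3)] If $T$ is profinite, then $\Map(X\times T,W)\simeq\Map(X,C(T,W))$.
\item[(F4)] The functor $C(O,-)$ commutes with finite limits and with each $\tau_n$. Hence $\Map(X,-)$ commutes with finite limits, and $\Map(X,W)\simeq\lim_n\Map(X,\tau_nW)$.
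\end{enumerate}

\subsection{Products on the ordinals}\label{ordinals}

No ordinal has the cohomology ring of a torus in positive degrees, for the following reason.

\begin{proposition}\label{cup}
Let $\delta$ be an ordinal and $k$ a ring. The cup product of any two classes of positive degree in $\HH^*(\delta;k)$ is zero.
\end{proposition}

\begin{proof}
We may assume that $\delta$ is a nonzero limit, and use the cover by the intervals $[0,\alpha]$. A cochain assigns to $\alpha_0<\dots<\alpha_p$ an element of $C([0,\alpha_0],k)$. For $f\in C([0,\alpha],k)$ and $\xi<\alpha$ put
\[
f^-(\xi)=f(\xi),\qquad f^+(\xi)=f(\xi+1),\qquad\partial f=f^+-f^-.
\]
As in \cite{BL}, we pass from $f$ to its jumps. The map $f\mapsto(f(0),\partial f)$ is an isomorphism from $C([0,\alpha],k)$ onto $k\oplus\bigoplus_\alpha k$, compatible with restrictions. The first summand contributes the cochain complex of a simplex. So a cocycle $c$ of positive degree is a coboundary as soon as $\partial c$ is the coboundary of a cochain of finitely supported functions.

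The complex formed from \emph{all} functions $\alpha_0\to k$ is a product, over $\xi<\delta$, of cochain complexes of simplices, and so is exact in positive degrees. Given cocycles $a,b$ of degrees $p,q\ge1$, we can therefore write $a^-=du$ and $b^+=dv$ in this larger complex. Then
\[
\partial(a\smile b)=\partial a\smile b^++a^-\smile\partial b=d\big((-1)^p\,\partial a\smile v+u\smile\partial b\big).
\]
The cochain in parentheses consists of finitely supported functions, because $\partial a$ and $\partial b$ do.
\end{proof}

\subsection{Removable points}\label{cubes}

Fix an infinite set $I$. Let $D=2^I$, let $*\in D$ be the zero function, and let $D^\circ=D\setminus\{*\}$. For a tuple $\vec\alpha$ from $I$, let $O_{\vec\alpha}$ be the set of $x\in D$ taking the value $1$ at each entry of $\vec\alpha$. In particular $O_\varnothing=D$.

For $p\ge0$, let $K^p(I,A)$ be the group of alternating functions assigning to each $p$-tuple $\vec\alpha$ of distinct indices an element of $C(O_{\vec\alpha},A)$. With the differential $dc(\vec\alpha)=\sum_i(-1)^ic(\vec\alpha^{\,i})$, this is the \v{C}ech complex of the cover $\{O_\alpha\}$ of $D^\circ$, shifted by one and augmented by $K^0=C(D,A)$. Thus:
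\begin{itemize}
\item $K^*(I,A)$ is exact in degrees $0$ and $1$ if and only if restriction $C(D,A)\to C(D^\circ,A)$ is bijective;
\item $\HH^{q+1}(K^*(I,A))=\HH^q(D^\circ;A)$ for $q\ge1$.
\end{itemize}
If only tuples from a subset $J\subseteq I$ are allowed, the resulting complex is $K^*(J,C(2^{I\setminus J},A))$.

The next lemma is a stepping-up argument of a familiar type, related to the computation for free Boolean rings in \cite{Pierce}.

\begin{lemma}\label{koszul}\hfill
\begin{enumerate}
\item If $|I|\ge\aleph_p$, then $K^*(I,A)$ is exact in degree $p$ for every abelian group $A$.
\item If $|I|\ge\aleph_1$, then every locally constant function from $D^\circ$ to a set extends uniquely to a locally constant function on $D$.
\item If $|I|\ge\aleph_2$, then for every group $G$, every $G$-torsor on $D^\circ$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $p$, for all $I$ and $A$ at once. The case $p=0$ holds because $D^\circ$ is dense in $D$.

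Let $p\ge1$ and let $c$ be a $p$-cocycle. Each function $c(\vec\alpha)$ depends on only finitely many coordinates. Call $J\subseteq I$ \emph{closed} if $c(\vec\alpha)$ depends only on coordinates in $J$ whenever $\vec\alpha$ is from $J$. Closing an infinite set does not change its cardinality. Since $|I|>\aleph_{p-1}$, we can write $I$ as the union of a continuous increasing chain of closed proper subsets $J_\xi$, each of cardinality at least $\aleph_{p-1}$.

If $J$ is a closed proper subset, then $c\restriction J$ is a coboundary. Indeed, choose $\delta\in I\setminus J$, and let $x^\delta$ be $x$ with its $\delta^{\mathrm{th}}$ coordinate set to $1$. For $\vec\beta$ from $J$ put
\[
b(\vec\beta)(x)=c(\delta,\vec\beta)(x^\delta).
\]
The cocycle identity for $(\delta,\vec\alpha)$, evaluated at $x^\delta$, gives
\[
db(\vec\alpha)(x)=c(\vec\alpha)(x^\delta)=c(\vec\alpha)(x).
\]

We now choose cochains $b_\xi$ on $J_\xi$, each extending the earlier ones, with $db_\xi=c\restriction J_\xi$. The first exists by the previous paragraph, and at limits we take unions. Given $b_\xi$, take any $b$ on $J_{\xi+1}$ with $db=c\restriction J_{\xi+1}$. Then $b\restriction J_\xi-b_\xi$ is a $(p-1)$-cocycle of $K^*(J_\xi,C(2^{I\setminus J_\xi},A))$. By induction it is zero if $p=1$, and is of the form $da$ if $p>1$. In the first case put $b_{\xi+1}=b$. In the second, extend $a$ by zero and put $b_{\xi+1}=b-da$. The union of the $b_\xi$ has coboundary $c$.

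For (2), apply (1) in degrees $0$ and $1$ to the free abelian group on the set of values. The extension takes no new values, since $D^\circ$ is dense.

For (3), a torsor is trivial on each compact set $O_\alpha$, and so is given by a cocycle $c(\alpha,\beta)\in C(O_{\alpha\beta},G)$. Choose closed sets $J_\xi$ as above, now of cardinality at least $\aleph_1$. On each of them the formula $b(\alpha)(x)=c(\delta,\alpha)(x^\delta)$ gives $c(\alpha,\beta)=b(\alpha)^{-1}b(\beta)$.

Suppose $b_\xi$ is such a splitting on $J_\xi$ and $b$ is one on $J_{\xi+1}$. The functions $b_\xi(\alpha)b(\alpha)^{-1}$, for $\alpha\in J_\xi$, agree on overlaps. They therefore define a locally constant function on the punctured cube $2^{J_\xi}\setminus\{*\}$, with values in the set $C(2^{I\setminus J_\xi},G)$. By (2) this extends to some $g\in C(D,G)$. Then $b_{\xi+1}=gb$ is a splitting on $J_{\xi+1}$ extending $b_\xi$, and we conclude as before.
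\end{proof}

\begin{proposition}\label{removal}
Let $1\le m\le\omega$, let $|I|=\aleph_m$, and let $T$ be locally profinite. The restriction map
\[
\Map(D\times T,W)\longrightarrow\Map(D^\circ\times T,W)
\]
is an equivalence if $m=\omega$, or if $m<\omega$ and $W$ is $(m-1)$-truncated. It is a monomorphism if $m<\omega$ and $W$ is $m$-truncated.
\end{proposition}

\begin{proof}
First let $T$ be a point. By Lemma \ref{koszul} and (F2), the map is an equivalence when $W$ is discrete, and when $W=K(\pi,n)$ with $1\le n<m$.

We treat $n$-truncated $W$, for $n<m$, by induction on $n$. Let $n\ge1$ and $W'=\tau_{n-1}W$. The map is an equivalence for $W'$, so it suffices to compare the fibers of
\[
C(D,W)\to C(D,W')\quad\text{and}\quad\Map(D^\circ,W)\to\Map(D^\circ,W')
\]
over a vertex $f$ of $C(D,W')$. Choose a basic clopen neighborhood $N$ of $*$ on which $f$ is constant. Note that $(N,*)$ is a copy of $(D,*)$. Each fiber is the product of a factor over $D\setminus N$, which is the same for both, and a factor over $N$ or $N\setminus\{*\}$. The latter factors are $C(N,P)$ and $\Map(N\setminus\{*\},P)$, where $P$ is a fiber of $W\to W'$. As $P$ is a $K(\pi,n)$, they are equivalent. If $m=\omega$, the case of arbitrary $W$ now follows from (F4).

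Next let $m<\omega$ and let $W$ be $m$-truncated. Given vertices $f,g$ of $C(D,W)$, choose $N$ on which both are constant. The spaces of paths from $f$ to $g$ over $D$ and over $D^\circ$ split in the same way, with $P$ now a path space of $W$. Since $P$ is $(m-1)$-truncated, they are equivalent. So the map is a monomorphism.

If $T$ is profinite, apply what we have proved to $C(T,W)$ and use (F3); this homotopy type is $n$-truncated whenever $W$ is. In general the map is the limit of the corresponding maps for the compact open subsets of $T$.
\end{proof}

\subsection{Constraints on the weight}\label{constraints}

Let $X$ be locally profinite, let $X^+$ be its one-point compactification, and let $k$ be a nonzero commutative ring. Put $R=C(X^+,k)$, and let $\mathfrak a\subseteq R$ be the ideal of functions with compact support in $X$. Write $d_k(X)$ for the projective dimension of the $R$-module $\mathfrak a$.

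Parts (1) and (2) of the next theorem are classical \cite{Goblot, Osofsky, Wiegand}. The argument for (3) is in the spirit of Strebel's finiteness criterion \cite{Strebel}.

\begin{theorem}\label{lower}\hfill
\begin{enumerate}
\item $\HH^p(X;A)\cong\Ext^p_R(\mathfrak a,R\otimes_kA)$, naturally in the $k$-module $A$. In particular this group vanishes for $p>d_k(X)$.
\item If $m<\omega$ and $X$ has weight at most $\aleph_m$, then $d_k(X)\le m$.
\item If $k$ is a field and $d=d_k(X)$ satisfies $1\le d<\infty$, then for some set $S$ the natural map $\bigoplus_S\HH^d(X;k)\to\HH^d(X;\bigoplus_Sk)$ is not surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
Cover $X$ by compact open sets $O_i$, with characteristic functions $e_i$. The modules $\bigoplus_{i_0<\dots<i_p}Re_{i_0}\cdots e_{i_p}$ form a projective resolution of $\mathfrak a$. To see exactness, restrict to finitely many indices. The complex then splits, over the atoms of a finite Boolean algebra, into chain complexes of simplices. Applying $\mathrm{Hom}_R(-,R\otimes_kA)$ gives the \v{C}ech complex of the cover. This proves (1).

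An ideal generated by countably many idempotents is generated by orthogonal ones, and so is projective. An ideal generated by $\aleph_{m+1}$ idempotents is the union of a continuous chain of ideals generated by at most $\aleph_m$ of them. Inductively these have projective dimension at most $m$, so their successive quotients have projective dimension at most $m+1$. By Auslander's lemma the same bound holds for the union. This proves (2).

For (3), let $\Omega$ be a $(d-1)^{\mathrm{st}}$ syzygy of $\mathfrak a$. It is not projective, and there is an exact sequence
\[
0\to P\to P'\to\Omega\to0
\]
with $P$ and $P'$ projective. After adding a large free module to both, we may assume that $P=\bigoplus_SR$. The class of this extension lies in
\[
\Ext^1_R(\Omega,P)\cong\Ext^d_R(\mathfrak a,P)\cong\HH^d\big(X;\textstyle\bigoplus_Sk\big).
\]
If the map in (3) is surjective, the class comes from a finite $S_0\subseteq S$. Then the projection $P\to\bigoplus_{S\setminus S_0}R$ extends to $P'$, so $\bigoplus_{S\setminus S_0}R$ is a direct summand of $P'$. Factoring it out, we present $\Omega$ as the quotient of a projective module by a finitely generated submodule. The ring $R$ is von Neumann regular, so this submodule is a direct summand \cite[Theorem 1.11]{Goodearl}. Hence $\Omega$ is projective, a contradiction.
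\end{proof}

\section{Realization Results}

\subsection{The spaces}\label{spaces}

Fix $\Gamma$ and $m$ as in Theorem A, and let $(D,*)$ be the pointed Cantor cube of weight $\aleph_m$.

Let $Q$ be the set of nonempty finite chains of simplices of $\Gamma$, ordered by inclusion. The nonempty finite chains \emph{in $Q$} form the second barycentric subdivision $\Gamma''$. For a subcomplex $\Lambda\subseteq\Gamma$, the subdivision $\Lambda''$ is the full subcomplex on those $t\in Q$ all of whose members lie in $\Lambda$.

\begin{definition}
For $x\in D^Q$ let $\supp(x)=\{t\in Q\mid x_t\neq*\}$, and write $*$ also for the point with empty support. Put
\[
Z=\{x\in D^Q\mid\supp(x)\text{ is a chain}\},\qquad X=Z\setminus\{*\}.
\]
\end{definition}

Having two given coordinates different from $*$ is an open condition, so $Z$ is closed in $D^Q$. Hence $X$ is locally profinite, of weight at most $\max(\mathrm{card}\,\Gamma,\aleph_m)$. The space $Z$ is the closure of a polyhedral product \cite{BBCG}. The computation that follows is modeled on Hochster's formula for the local cohomology of a face ring \cite{Hochster}.

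The open sets $U_t=\{x\in X\mid x_t\ne*\}$ cover $X$, and the nerve of this cover is $\Gamma''$. For $\sigma\in\Gamma''$ let
\[
Z_\sigma=\{x\in Z\mid\supp(x)\cup\sigma\text{ is a chain}\}.
\]
This set is closed, it contains $U_\sigma$ and $*$, and it shrinks as $\sigma$ grows.

\begin{lemma}\label{fill}
The restriction map
\[
\lim_{\sigma\in\Gamma''}C(Z_\sigma,W)\longrightarrow\lim_{\sigma\in\Gamma''}\Map(U_\sigma,W)\simeq\Map(X,W)
\]
is an equivalence, respectively a monomorphism, under the hypotheses on $W$ in Proposition \ref{removal}.
\end{lemma}

\begin{proof}
Let $T_\sigma$ be the profinite set of those $x\in Z_\sigma$ with $x_t=*$ for all $t\in\sigma$. Then
\[
Z_\sigma=D^\sigma\times T_\sigma\qquad\text{and}\qquad U_\sigma=(D^\circ)^\sigma\times T_\sigma.
\]
So the inclusion $U_\sigma\subseteq Z_\sigma$ is a finite composite of inclusions of the form $D^\circ\times T\subseteq D\times T$, with $T$ locally profinite. Apply Proposition \ref{removal} to each of these, take the limit over $\sigma$, and use (F1).
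\end{proof}

For $x\in Z$, consider the subcomplex $S_x=\{\sigma\in\Gamma''\mid x\in Z_\sigma\}$. It is the full subcomplex on the elements of $Q$ that are comparable with every member of $\supp(x)$. Thus $S_*=\Gamma''$, while all the other $S_x$ are very simple. The next lemma is our reason for subdividing twice, and it is what allows $\Gamma$ not to be locally finite.

\begin{lemma}\label{cone}
If $x\neq*$ and $\Lambda$ is a subcomplex of $\Gamma$, then $S_x\cap\Lambda''$ is either empty or a cone.
\end{lemma}

\begin{proof}
The support of $x$ is a nonempty chain of finite sets, so it has a least element $t$. Let $t_\Lambda=t\cap\Lambda$ be the set of members of $t$ that lie in $\Lambda$. Suppose $s$ is a vertex of $S_x\cap\Lambda''$. If $s\subseteq t$, then $s\subseteq t_\Lambda$. If $t\subseteq s$, then $t_\Lambda=t\subseteq s$. In either case $t_\Lambda$ is nonempty and comparable with $s$. It is also contained in every member of $\supp(x)$. So $t_\Lambda$ is a vertex of $S_x\cap\Lambda''$ comparable with all the others, that is, a cone point.
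\end{proof}

\subsection{Proof of the realization theorem}\label{proof}

For a subcomplex $\Lambda\subseteq\Gamma$ put
\[
E(\Lambda)=\lim_{\sigma\in\Lambda''}C(Z_\sigma,W).
\]
Evaluation at $*$ defines a map $\mathrm{ev}\colon E(\Lambda)\to\Map(|\Lambda|,W)$. The constant functions define a section of it.

\begin{lemma}\label{connected}
If $W$ is connected, then every fiber of $\mathrm{ev}\colon E(\Gamma)\to\Map(|\Gamma|,W)$ is connected.
\end{lemma}

\begin{proof}
Fix $g\colon|\Gamma|\to W$, and let $F(\Lambda)$ be the fiber of $\mathrm{ev}$ over the restriction of $g$ to $|\Lambda|$. Write $\Gamma^n$ for the $n$-skeleton of $\Gamma$. For a simplex $e$ of $\Gamma$, write $\bar e$ and $\partial e$ for the complexes of its faces and of its proper faces.

The subdivision of $\Gamma^n$ is obtained from that of $\Gamma^{n-1}$ by attaching the subdivided $n$-simplices along their boundaries. Hence $F(\Gamma^n)\to F(\Gamma^{n-1})$ is a pullback of the product, over the $n$-simplices $e$, of the maps $F(\bar e)\to F(\partial e)$. Moreover $F(\varnothing)$ is a point, and $F(\Gamma)=\lim_nF(\Gamma^n)$. A product of connected homotopy types is connected. So is the limit of a tower that starts at a point and whose maps have connected fibers. It therefore suffices to show that
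\[
F(\bar e)\longrightarrow F(\partial e)\quad\text{has connected fibers.}
\]

Fix $a\in F(\partial e)$. We localize over $Z$. For clopen $O\subseteq Z$ and $\Lambda\in\{\bar e,\partial e\}$ let
\[
E_O(\Lambda)=\lim_{\sigma\in\Lambda''}C(O\cap Z_\sigma,W).
\]
If $*\in O$, let $F_O(\Lambda)$ be the fiber over $g$ of evaluation at $*$. If $*\notin O$, let $F_O(\Lambda)=E_O(\Lambda)$. Finally, let $H(O)$ be the fiber of $F_O(\bar e)\to F_O(\partial e)$ over the restriction of $a$. The functor $H$ takes finite disjoint unions to products. We must show that $H(Z)$ is connected.

We compute the stalks $H_x=\mathrm{colim}_{O\ni x}H(O)$. The complex $\bar e''$ is finite, so all the limits involved are finite and commute with this filtered colimit. Since $Z_\sigma$ is closed, the colimit of $C(O\cap Z_\sigma,W)$ is $W$ if $\sigma\in S_x$, and is a point otherwise. As $S_x$ is a subcomplex, it follows that
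\[
\mathop{\mathrm{colim}}_{O\ni x}E_O(\Lambda)\simeq\Map(|S_x\cap\Lambda''|,W).
\]
If $x=*$, evaluation identifies this with $\Map(|\Lambda|,W)$. So the stalks of $F_O(\bar e)$ and $F_O(\partial e)$ at $*$ are contractible, and hence so is $H_*$. If $x\ne*$, then $H_x$ is a fiber of
\[
\Map(|S_x\cap\bar e''|,W)\longrightarrow\Map(|S_x\cap(\partial e)''|,W).
\]
By Lemma \ref{cone}, this map is either an equivalence or the map from $W$ to a point. Thus every stalk $H_x$ is connected.

Each $x\in Z$ therefore has a clopen neighborhood $O$ with $H(O)$ nonempty. Refine these neighborhoods to a finite partition of $Z$; this shows that $H(Z)$ is nonempty. In the same way, any two points of $H(Z)$ are joined by a path over some neighborhood of each $x$, hence over each piece of a finite partition, and hence over $Z$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The map induced by the cover $\{U_t\}$ factors as
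\[
\Map(|\Gamma|,W)\longrightarrow E(\Gamma)\longrightarrow\Map(X,W).
\]
The first arrow is a section of $\mathrm{ev}$, so it is bijective on components by Lemma \ref{connected}. By Lemma \ref{fill}, the second is bijective on components, or injective on components, in the cases claimed.
\end{proof}

\subsection{Consequences}\label{consequences}

\begin{proof}[Proof of Theorem B]
For the upper bounds, apply Theorem A to a finite triangulation of $S^n$, with $m=n$, $m=n+1$ and $m=\omega$ respectively.

If $X$ has weight less than $\aleph_n$, then $\HH^n(X;\ZZ)=0$ by Theorem \ref{lower}(1) and (2). This proves (1).

Suppose $X$ is as in (2) and has weight at most $\aleph_n$. Then $d_{\mathbb Q}(X)=n$, while $\HH^n(X;-)$ commutes with direct sums. This contradicts Theorem \ref{lower}(3).

Suppose $X$ is as in (3) and has weight less than $\aleph_\omega$. Then $n\le d_{\mathbb Q}(X)<\infty$, while $\HH^p(X;-)$ commutes with direct sums for every $p>0$. This is the same contradiction.
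\end{proof}

The lower bound in (3) holds equally for any finite complex with nonzero homology in some positive degree: use a field that detects this homology in place of $\mathbb Q$.

The maps in Theorem A are natural in $W$. They therefore respect every operation between positive-degree classes that is represented by a map of products of Eilenberg--Mac\,Lane spaces. These include addition, cup products, Bocksteins and Steenrod operations. Every CW complex is homotopy equivalent to a simplicial complex, so we obtain the following.

\begin{corollary}\label{rings}
For every CW complex $Y$ there is a locally profinite set $X$ such that $\HH^p(X;A)\cong\HH^p(Y;A)$ for all $p>0$ and all $A$, compatibly with these operations. If $Y$ is connected, then for every group $G$ the isomorphism classes of $G$-torsors on $X$ correspond to the conjugacy classes of homomorphisms $\pi_1Y\to G$. If $Y$ is countable, then $X$ may be taken of weight at most $\aleph_\omega$.
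\end{corollary}

Here are some instances.
\begin{enumerate}
\item[(i)] Taking $Y=\mathbb{RP}^2$ gives $\HH^2(X;\ZZ)=\ZZ/2$, with all other positive-degree integral cohomology zero. Taking wedges of Moore spaces, one can prescribe the set of primes $\ell$ for which $\HH^1(X;\mathbb F_\ell)\ne0$.
\item[(ii)] Taking $Y=\mathbb{RP}^\infty$ gives $X$ of weight $\aleph_\omega$ with $\HH^{>0}(X;\mathbb F_2)=u\,\mathbb F_2[u]$. This recovers the non-nilpotent class of degree one found in \cite{Aoki}, now with no other classes present than the polynomials in it.
\item[(iii)] Taking $\Gamma$ a triangulation of $\mathbb{RP}^n$ and $m=n$ in Theorem A gives a class of degree one with nonzero $n^{\mathrm{th}}$ power, on a space of weight $\aleph_n$. By Theorem \ref{lower}, no smaller weight suffices.
\item[(iv)] For a field $k$, the space $X$ underlies an open subscheme of the zero-dimensional scheme $\mathrm{Spec}\,C(Z,k)$, whose structure sheaf is the constant sheaf $k$. So for connected $Y$, the vector bundles of rank $r$ on this subscheme are classified by the $r$-dimensional $k$-representations of $\pi_1Y$.
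\end{enumerate}

\begin{remark}\label{ord}
Ordinals can replace Cantor cubes when they lack cohomology. Let $\lambda$ be a regular uncountable cardinal with $\HH^q(\lambda;A)=0$ for all $0<q<m$ and all $A$. Locally constant functions on $\lambda$ are eventually constant, by the Pressing Down Lemma. So Proposition \ref{removal} holds for $(D,*)=(\lambda+1,\lambda)$ and $W=K(A,p)$: the neighborhoods $N$ become final segments, and $C(T,K(A,p))$ is again an Eilenberg--Mac\,Lane space. Sections \ref{spaces} and \ref{proof} use nothing else about $D$. Thus the cohomological part of Theorem A then holds for a subspace of a power of $\lambda+1$, with $|\lambda|$ in place of $\aleph_m$ in the bound on the weight. By \cite[Theorem 6.6]{Li}, the partition hypothesis $\mathrm{PH}_q(\lambda)$ implies the required vanishing in degree $q$.
\end{remark}

\section{Conclusion and questions}

The table records the least weight of a locally profinite set whose cohomology, naturally in all coefficient groups, stands in the indicated relation to that of a sphere. Every entry is a theorem of $\mathsf{ZFC}$.

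\begin{center}
\vspace{.3cm}
\begin{tabular}{l|cccc}
equal in all positive degrees & $\aleph_\omega$ & $\aleph_\omega$ & $\aleph_\omega$ & $\dots$\\
equal in the top degree of the sphere & $\aleph_2$ & $\aleph_3$ & $\aleph_4$ & $\dots$\\
containing it in that degree & $\aleph_1$ & $\aleph_2$ & $\aleph_3$ & $\dots$\\
\hline
 & $S^1$ & $S^2$ & $S^3$ & $\dots$
\end{tabular}
\vspace{.3cm}
\end{center}

So $n$-dimensional classes first appear at $\aleph_n$, as they do for the ordinals. There they always come with infinitely many others, once large coefficient groups are allowed. One further aleph suffices to remove the excess in degree $n$, and $\aleph_\omega$ removes it in every degree.

Proposition \ref{cup} excludes tori from the ordinals, but not spheres.

\begin{question}
Is it consistent that some ordinal $\lambda$ satisfies $\HH^n(\lambda;A)\cong A$, naturally in $A$, for some $n\ge1$?
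\end{question}

The spaces of Remark \ref{ord} are scattered when $\Gamma$ is finite, but they depend on a hypothesis that fails for every $m\geq2$ at regular uncountable cardinals of $\mathrm L$ that are not weakly compact \cite{BL}.

\begin{question}
Does $\mathsf{ZFC}$ prove that every finite complex has the positive-degree cohomology of a scattered locally profinite set?
\end{question}

Finally, the lower bounds in Theorem B(2) and (3) use large coefficient groups.

\begin{question}
Can a locally profinite set $X$ of weight $\aleph_n$ satisfy $\HH^n(X;\ZZ)\cong\ZZ$?
\end{question}

\end{document}
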